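# Gaussian Chern numbers of localized states on quantum Hall tori of any thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the disordered lowest Landau level on a torus whose length diverges at fixed thickness. Numerics and a thin-torus argument have indicated that Chern states proliferate in this limit, although the spectrum is Anderson-localized. We prove this for every thickness, with white-noise disorder and no truncation of the Hamiltonian. The Chern number of a bulk state is asymptotically Gaussian with variance $N\rho\langle|v-v'|\rangle/12$, where $N$ is the number of flux quanta, $\rho$ is the density of states, and $v,v'$ are independent level velocities. The Hall conductances at consecutive particle numbers become independent, so adjacent Chern numbers have correlation $-1/2$. In a typical sample, the fraction of states with any given Chern number tends to zero.

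*Introduction.* Every eigenstate of a disordered Landau level on a torus has a Chern number, its contribution to the Hall conductance [1]. On square tori, numerics show that the states with $C\neq0$ are a vanishing fraction of the spectrum, and counting them is a standard probe of the plateau transition [2].

Ippoliti and Bhatt [3] found numerically that these states become more common when the torus is stretched, even as the spectrum localizes. For circumference $L_y\ll1$ they mapped the problem onto a nearest-neighbor Thouless pump [4]. There an electron jumps between distant resonant orbitals, by a mechanism studied in Refs. [5,6], and its Chern number is the winding number of its path. Treating the $N_r\propto L_x$ jumps as independent and uniform, they predicted a normal distribution with variance $N_r/12$. Their extension to finite $L_y$ rests on a scaling argument and on numerics.

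Chern number statistics have also been studied for random matrix fields [7–9]. Gat and Wilkinson proposed that the Chern numbers of different gaps are uncorrelated [8], but later simulations contradicted this [9]. Localization has been proved for quasi-one-dimensional models with finite-range hopping [10]. We know of no published derivation of the Chern number distribution of a Landau level at finite thickness.

Here we derive that distribution for every fixed $L_y$. We obtain the exact variance, the joint law of neighboring states, and the histogram in a single sample. Neither localization nor any form of level statistics is assumed. The proofs are in the Supplemental Material.

*Model.* We set the magnetic length to 1 and take a Gaussian potential with $\langle V(\mathbf r)V(\mathbf r')\rangle=\delta^2(\mathbf r-\mathbf r')$. Let $N=L_xL_y/2\pi$ and $\kappa=2\pi/L_y$. We write the boundary angles as $\theta_x=\varphi$ and $\theta_y=2\pi s$, and call $s$ time. The matrix elements between Landau orbitals are

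$$h_{n,n+m}(s)=\frac{e^{-\kappa^2m^2/4}}{\sqrt{\pi L_y}}\int dx\,e^{-[x-\kappa(n+m/2+s)]^2}W_m(x),\tag{1}$$

where $W_m(x)=L_y^{-1/2}\int_0^{L_y}dy\,e^{i\kappa my}V(x,y)$. The $W_m$ with $m\ge0$ are independent $L_x$-periodic white noises. The projected Hamiltonian acts on a ring of $N$ orbitals:

$$H_{nn'}(s,\varphi)=\sum_{m\equiv n'-n\ (\mathrm{mod}\ N)}h_{n,n+m}(s)\,e^{i\varphi m/N}.\tag{2}$$

Degeneracies have codimension three, so almost surely the levels $\lambda_1<\dots<\lambda_N$ have well-defined Chern numbers $C_k$. The Hall conductance of $k$ electrons is $Q_k=\sum_{j\le k}C_j$.

Let $\rho(E)$ be the density of states per orbital as $L_x\to\infty$, and let $v=\partial_s\lambda$ be the velocity of a level. Define

$$\Gamma(E)=\rho(E)\,\langle|v-v'|\rangle_E,\tag{3}$$

where $v$ and $v'$ are drawn independently from the velocity distribution at energy $E$. We show that these limits exist and that $0<\Gamma(E)<\infty$ for every $E$ and $L_y$.

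*Density of Chern states.* Our main result is the following.

**Theorem 1.** *Fix any $L_y>0$, a filling $\nu\in(0,1)$ and an integer $J\ge0$. Define $E_\nu$ by $\int_{-\infty}^{E_\nu}\rho=\nu$. If $N\to\infty$ with $k/N\to\nu$, then*

$$N^{-1/2}(Q_k,Q_{k+1},\dots,Q_{k+J})$$

*converges in distribution to independent centered Gaussians of variance $\Gamma(E_\nu)/24$.*

Since $C_k=Q_k-Q_{k-1}$, the limit of $C_k/\sqrt N$ is Gaussian with variance $\Gamma/12$. In the limit law, adjacent Chern numbers have correlation $-1/2$, and those at any larger fixed separation are independent.

The theorem also determines the histogram of one sample. For bounded continuous $F$ and a standard normal $Z$,

$$\frac1N\sum_{k=1}^N F\!\left(\frac{C_k}{\sqrt N}\right)\longrightarrow\int dE\,\rho(E)\,\mathbb E\,F\!\left(\sqrt{\Gamma(E)/12}\;Z\right)\tag{4}$$

in probability. The limit has no atoms. Hence, for any $M_N=o(\sqrt N)$, the fraction of states with $|C_k|\le M_N$ tends to zero. Chern states fill the spectrum at every thickness.

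*Winding number at finite thickness.* Eigenstates now extend over many orbitals, and there is no small hopping amplitude in which to expand. The pump picture nevertheless remains exact. We follow the center of mass $X_k$ of the $k$th state on a time grid of spacing $\eta\approx e^{-\ln^3N}$.

**Theorem 2.** *For any fixed $L_y$, the following holds with probability tending to one. At all grid times, every eigenstate is confined to $(\ln N)^{O(1)}$ consecutive orbitals, up to a tail smaller than any power of $N$. For all $k$ simultaneously,*

$$C_k=\frac1N\Big(1+\sum_{\rm steps}\Delta X_k\Big).\tag{5}$$

*Each displacement $\Delta X_k$ is measured along one of the two arcs joining the old and new positions. It is the shorter arc unless these positions are antipodal to within $\sqrt N(\ln N)^{O(1)}$.*

In place of perturbation theory, the proof uses the fact that $-\ln|G(x,y)|$, with $G$ the Green function, is an approximate distance on the ring. A jump from $x$ avoids the point farthest from $x$ in this distance.

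Equation (5) explains the constant in Theorem 1. Distant levels cross a given gap about $N\Gamma/2$ times per cycle. A displacement that is uniform on the ring contributes variance $1/12$ to the winding.

Three difficulties separate this count from a proof. The electron revisits the same states, so its steps are dependent. Being the $k$th level is a condition on the entire sample. Finally, about $\sqrt N$ jumps are nearly antipodal, and these could affect $C_k$ at leading order. The main tool for all three is an exchange lemma: conditioned on the level index, the disorder in two distant windows can still be swapped.

*Thin-torus limit.* As $L_y\to0$, the levels reduce to the entries $h_{nn}$. They are Gaussian with variance $\sigma_0^2=1/(\sqrt{2\pi}L_y)$, and their velocities are independent Gaussians with variance $\kappa^2\sigma_0^2$. Thus $\langle|v-v'|\rangle\simeq2\kappa\sigma_0/\sqrt\pi$, and the variance of the limit law becomes

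$$\frac{N\Gamma(E)}{12}\simeq\frac{L_x}{6\sqrt2\,\pi}\,e^{-E^2/2\sigma_0^2}.\tag{6}$$

This supplies the coefficient and the energy dependence of the linear law of Ref. [3].

*Dimensional crossover and Thouless conductance.* The quantity $g_y=N\rho\langle|\partial_{\theta_y}\lambda-\partial_{\theta_y}\lambda'|\rangle$ is a Thouless number for the short direction. In terms of the aspect ratio $a=L_x/L_y$, the variance of the limit law of $C_k$ is

$$\frac{\pi}{6}\,g_y=\frac{L_y^2\,\Gamma(E)}{24\pi}\,a.\tag{7}$$

The thickness and the energy enter only through $g_y$. Localization suppresses the response to $\theta_x$, but $g_y$ grows in proportion to the length. This is why localization and large Chern numbers coexist.

*Discussion.* The proliferation of Chern states is a property of the full Landau level problem at every thickness. The Hall conductance at fixed particle number has fluctuations of order $\sqrt{L_x}$. The independence of gaps proposed in Ref. [8], which fails numerically for random matrices, is asymptotically exact here.

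Our estimates are not uniform in $L_y$ or as $\nu\to0,1$. They therefore do not address the two-dimensional critical exponent or the moving contour $E\sim\sqrt{\ln a}$ proposed in Ref. [3]. The pump interpretation also refers to the strictly adiabatic limit.

---

# Supplemental Material

Sections S1–S4 prove Theorem 2. Sections S5–S7 prove Theorem 1 and Eq. (4).

## S1. Details of the model

Let $\chi_j\propto e^{i\kappa(j+s)y-[x-\kappa(j+s)]^2/2}$ be the Landau orbitals. Equation (2) is written in the basis $e_n=\sum_{j\equiv n}e^{i\varphi j/N}\chi_j$, which obeys

$$e_n(s,\varphi+2\pi)=e^{2\pi in/N}e_n(s,\varphi),\qquad e_n(s+1,\varphi)=e^{-i\varphi/N}e_{n+1}(s,\varphi).$$

For the $k$th eigenvector $\psi$ of $H$, set $\mathcal A_\mu=i\langle\psi|\partial_\mu\psi\rangle$. The connection $(\mathcal A_s,\mathcal A_\varphi+s/N)$ respects both identifications. Any connection computes the Chern number, so

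$$C_k=\frac1N+\frac1{2\pi}\int_0^1\!ds\int_0^{2\pi}\!d\varphi\,(\partial_s\mathcal A_\varphi-\partial_\varphi\mathcal A_s),\tag{S1}$$

with the orientation for which $\sum_kC_k=1$.

### Conventions

From now on $x,y,z,u,w$ denote sites of the ring, and $|x-y|$ is their distance on it. Constants $c,C>0$ may depend on $L_y,\nu,J$ and the order of a moment. We use the scales

$$b=\lceil\ln^4N\rceil,\qquad \eta=1/\lceil e^{\ln^3N}\rceil,\qquad \ell=b^4,\qquad R=b^{C_*},$$

with $C_*$ a sufficiently large constant.

- $A\lesssim B$, or $A=\tilde O(B)$, means $|A|\le b^CB$.
- A quantity is *negligible* if it is $O(e^{-cb})$. A sum of $\eta^{-C}$ negligible terms is negligible.
- An event holds *with overwhelming probability* (w.o.p.) if it fails with negligible probability.
- *Grid times* $s\in[0,1]$ and *grid energies* $|E|\le b^2$ are multiples of $\eta$.

The noise in the strip between abscissas $\kappa z$ and $\kappa(z+1)$ is called *cell* $z$. Cells are independent and identically distributed (i.i.d.). The law of $h(s)$ is translation invariant and does not depend on $s$.

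By Eq. (1) and Gaussian tail bounds, w.o.p. the contribution of cell $z$ to $h_{n,n+m}(s)$ is at most

$$b\,e^{-cm^2-c|n-z|^2}\tag{S2}$$

for all $n,m,z$ and all complex $|s|\le3$. Cauchy's estimate then bounds the time derivatives. We use this throughout.

### Independent parts of the matrix elements

**Lemma 1.** *If $s_1,\dots,s_q$ are at least $\tau$ apart modulo 1, the covariance matrix of $\{h_{nn}(s_j)\}_{n,j}$ is at least $c\tau^{2(q-1)}$ times the identity. The covariances of $\{h_{nn}(s),\partial_sh_{nn}(s)\}_n$ and of $\{h_{n,n+1}(s)\}_n$ are at least $c$ times the identity.*

*Proof.* Put $\hat a_j(\omega)=\sum_na_{jn}e^{i\omega n}$. Then

$$\mathrm{Var}\sum_{j,n}a_{jn}h_{nn}(s_j)=\frac CN\sum_{\omega\in(2\pi/N)\mathbb Z}e^{-\omega^2/2\kappa^2}\Big|\sum_je^{i\omega s_j}\hat a_j(\omega)\Big|^2 .$$

Keep the frequencies $\omega+2\pi l$ with $0\le\omega<2\pi$ and $0\le l<q$. The $\hat a_j$ are $2\pi$-periodic, and the inverse of the Vandermonde matrix $(e^{2\pi ils_j})$ has norm at most $C\tau^{1-q}$. Parseval's identity gives the first claim.

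For the second, use the invertible matrix with rows $(1,i\omega)$ and $(1,i\omega+2\pi i)$. For the third, apply the case $q=1$ to the real and imaginary parts. ∎

We can therefore write $H(s,\varphi)=H'(\varphi)+\mathrm{diag}(\xi_n)$, where the $\xi_n$ are i.i.d. Gaussians independent of $H'$ and of $\partial_sH$. Let $f_\xi$ be their density. We use three known bounds, valid for any fixed Hermitian $n\times n$ matrix plus such a diagonal.

- **(W)** [11] For intervals $I_1\subset\dots\subset I_r$, the probability that each $I_j$ contains at least $j$ eigenvalues is at most $\prod_jn\|f_\xi\|_\infty|I_j|$.
- **(M)** [12] Take the $2\times2$ block of $\mathrm{Im}\,G$ on sites $x,y$, at any energy in the upper half plane. The average of its determinant over $\xi_x,\xi_y$ is at most $\pi^2\|f_\xi\|_\infty^2$.
- **(AM)** [13] At any energy, the average of $|G(x,y)|^{1/2}$ over $\xi_x,\xi_y$ is at most a constant $C_0$ depending only on $\|f_\xi\|_\infty$.

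## S2. Electron localization

We combine fractional moments [13] with the idea of cutting a chain at rare barriers [14].

**Lemma 2.** *Consider $H(s,0)$ or a fixed principal submatrix.*

*(a) At any real or complex energy, $\mathbb E|G(x,y)|^{1/2}\le Ce^{-c|x-y|^{1/3}}$, and w.o.p. $|G(x,y)|\le e^{20b-|x-y|/b^2}$.*

*(b) W.o.p. all level spacings exceed $e^{-b}$, and every normalized eigenvector has norm at most $CNe^{-2b}$ beyond distance $\ell$ from its peak.*

*Proof.* Call the cut between two adjacent sites *weak* if

$$\sum_{\text{bonds crossing it}}|h_{n,n+m}|^{1/2}e^{|m|}\le\frac1{2C_0}.$$

This has positive probability. Indeed, different $|m|$ are independent, each can make an arbitrarily small contribution, and the sum over large $|m|$ has small mean.

Now drop the bonds longer than $j$ and the cells farther than $j$ from the cut. This changes the sum by less than $1/8C_0$, except with probability $Ce^{-cj}$. It also makes cuts $3j$ apart independent. So an arc of $j^2$ sites lacks a weak cut with probability at most $Ce^{-cj}$.

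Condition on $H'$, which fixes the weak cuts. They divide the ring into segments. Let $n(x,y)$ be the smaller of the numbers of weak cuts on the two arcs from $x$ to $y$. We claim that for every subset $\Omega$ of the ring,

$$\mathbb E_\xi|G_\Omega(x,y)|^{1/2}\le C_0e^{-n(x,y)}.$$

For $n(x,y)=0$ this is (AM). Otherwise let $I$ be the part of $\Omega$ in the segment of $x$. The resolvent identity gives

$$G_\Omega(x,y)=-\sum_{u\in I,\;w\in\Omega\setminus I}G_\Omega(x,u)H_{uw}G_{\Omega\setminus I}(w,y).$$

The last factor does not involve $\xi_x$ or $\xi_u$. Apply (AM) to the first factor and induction on $|\Omega|$ to the last. A bond of length $|m|$ lowers $n$ by at most $|m|$, and it crosses one of the two weak cuts bounding the segment. This proves the claim.

Part (a) follows by taking $j\simeq|x-y|^{1/3}$ for the first bound, and $j=b$ with Markov's inequality for the second.

The spacing bound follows from (W). The Markov bound just used holds simultaneously at all energies $E+ie^{-3b}$ with $|E|\le b^2$ on a mesh of size $e^{-3b}$. Choose $E$ next to an eigenvalue and isolate its pole. For $|x-y|\ge\ell$ this gives

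$$|\psi(x)\psi(y)|\le2e^{-3b}\big(|G(x,y)|+2e^b\big)\le Ce^{-2b}.$$

Taking $x$ at the peak proves (b). ∎

### Local description of the spectrum

Define $\hat h$ by dropping bonds longer than $b$ and, for each bond, the cells farther than $b$ from its midpoint. The error is $O(e^{-cb^2})$. Let $h_x(s)$ be the restriction of $\hat h$ to sites within $3\ell$ of $x$. It is entire in $s$ and depends only on cells within $4\ell$ of $x$. Lemma 1, for $\tau\ge1/N$, and Lemma 2(b) also hold for $\hat h$.

The tails in Lemma 2(b) are much smaller than the spacings. So an eigenvector of $H(s,0)$ peaked within $\ell+1$ of $x$ agrees, up to a negligible error, with an eigenvector of $h_x(s)$, and conversely. This has three consequences, which hold w.o.p. at all grid points.

1. Label each eigenvector by the site $\lfloor X+U\rfloor$, where $X$ is its center of mass. By averaging, the offset $U\in[0,1]$ can be fixed so that near-ties have negligible probability. Call an eigenvalue of $h_x$ with label $x$ an *$x$-level*. The levels of $H$ with label $x$ match the $x$-levels, in both energy and velocity.

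2. The number $\mathcal N(s,E)$ of levels up to energy $E$ satisfies
$$\mathcal N(s,E)=\sum_x\langle x|\mathbf 1(h_x(s)\le E)|x\rangle+\text{negligible}.\tag{S3}$$

3. The flux $\varphi$ can be gauged away on the support of each state, so the levels depend negligibly on $\varphi$. If $|\psi(y)|\ge N^{-C}$, then up to errors that are negligible together with their $\varphi$ derivative,
$$\psi(n;\varphi)=e^{i\alpha(\varphi)}e^{-i\varphi(n-y)/N}\psi(n;0).\tag{S4}$$

**Lemma 3.** *Up to negligible errors, the mean distribution of $x$-levels in energy and velocity is $d\lambda\,\mu_{N,\lambda}(dv)$, where the $\mu_{N,\lambda}$ have uniformly bounded mass and second moment. As $N\to\infty$ and $\lambda\to E$, they converge weakly to $\rho(E)P_E(dv)$. The function $\rho$ is a continuous positive probability density, and the probability measure $P_E$ has no atoms.*

*Proof.* By translation invariance, counting the levels with label 0 is equivalent on average to weighting every level by $|\psi(0)|^2$. By the matching above, we may use the matrix of the infinite cylinder restricted to $[-3\ell,3\ell]$.

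Let $G^{(0)}$ be its Green function at $\lambda$ with site 0 removed. Then $\lambda$ is an eigenvalue exactly when $\xi_0$ equals

$$\xi^*=\lambda-H'_{00}+\sum_{u,w}h_{0u}G^{(0)}(u,w)h_{w0}.$$

The eigenvector is $\psi^*\propto(1,-G^{(0)}h_{\cdot0})$, and its velocity is $v^*=\langle\psi^*|\partial_sh|\psi^*\rangle$. Since $d\lambda/d\xi_0=|\psi(0)|^2$, a change of variables gives

$$\mu_{N,\lambda}=\mathbb E\big[f_\xi(\xi^*)\,\delta_{v^*}\big].$$

Compare two volumes and two energies by the resolvent identity. Hölder's inequality and Lemma 2(a) show that the $1/8$ moment of the difference of Green function entries tends to zero as the volumes grow and the energies approach $E$.

Lemma 2(a) and $|\psi^*|\le1$ also show that every moment of $\psi^*(n)$ decays faster than any power of $n$, uniformly in the volume. Hence $(\xi^*,v^*)$ converges in probability, and $v^*$ has bounded moments. As $f_\xi$ is bounded and continuous, the convergence of $\mu_{N,\lambda}$ and the continuity of $\rho$ follow.

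We have $\rho>0$ because $f_\xi>0$. We have $\int\rho=1$ because the mean of $\lambda^2$ is bounded. Finally, $\partial_sh_{00}$ has an independent Gaussian part, which enters $v^*$ with coefficient $|\psi^*(0)|^2>0$. So $P_E$ has no atoms. ∎

In particular $0<\Gamma<\infty$. As $L_y\to0$, the variance of $\xi$ can be taken asymptotic to $\sigma_0^2$, and $\psi^*$ concentrates on site 0. The formula for $\mu$ then gives Eq. (6).

Hoeffding's inequality, applied to the finite-range dependent sum (S3), shows that $\mathcal N$ fluctuates by $\tilde O(\sqrt N)$ w.o.p. Since $\rho(E_\nu)>0$, the levels $k+O(1)$ stay w.o.p. in a deterministic interval of width $\tilde O(N^{-1/2})$ that converges to $E_\nu$. We call this interval, doubled in width, the *strip*.

## S3. Tunneling path between resonant states

Fix $s$ and a real $|E|\le b^2$, and let $G=(H(s,0)-E)^{-1}$. Call $H$ *$\delta$-regular* if for all $x,y,z$,

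$$\|G\|\le\delta^{-1},\qquad|G(x,x+1)|\ge\delta,\qquad|G(x,y)|\ge\delta\,|G(x,z)G(z,y)|.\tag{S5}$$

This fails with probability $\tilde O(N^3\delta^{1/3})$, up to a negligible term, as we now check. The first condition follows from (W).

For the second, let $K$ be the Schur complement of $H-E$ on $\{x,x+1\}$, so that $|G(x,x+1)|\ge|K_{12}|/\|K\|^2$. By Lemma 1, $K_{12}$ has an independent Gaussian part, so $|K_{12}|\ge\delta^{1/3}$ with the required probability. Applying (W) to the complementary block gives $\|K\|\le\delta^{-1/3}$.

The third condition follows from the first if $z\in\{x,y\}$. Otherwise put $t=1/G(z,z)$, which is $\xi_z$ plus a real term independent of $\xi_z$. The Schur formula gives

$$G(x,y)=G^{(z)}(x,y)+\beta/t,\qquad G(x,z)G(z,y)=\beta/t^2,\tag{S6}$$

where $G^{(z)}$ and $\beta$ do not depend on $\xi_z$. The ratio of these two expressions has the form $t+At^2$. Its modulus is at least half the distance from $t$ to the nearest root of $t+t^2\,\mathrm{Re}A$. So it is below $\delta$ with probability $O(\delta)$.

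### The Green function as a distance

Let $\delta\le1/N$, and let $\Lambda$ denote any factor $e^{C\ln^2\delta}$. Say that a matrix $\Delta$ is *concentrated at $z$* if $|\Delta_{uw}|\lesssim e^{-c|u-z|^2-c|w-z|^2}$.

By (S5), $|G(x,u)|\le\delta^{-2|u-z|}|G(x,z)|$, and the Gaussian decay of $\Delta$ dominates this growth. Suppose $G'=(H+\Delta-E)^{-1}$ has norm at most $2/\delta$. Then $G'=G-G\Delta G+G\Delta G'\Delta G$ gives

$$|G'(x,y)-G(x,y)|\le\Lambda|G(x,z)G(z,y)|\le\Lambda|G(x,y)|.\tag{S7}$$

Next, let $\Pi$ project onto an arc with ends $z,z'$ that contains $y$ but not $x$. The commutator $[H,\Pi]$ is a sum of two terms concentrated at $z$ and $z'$. The identity $[G,\Pi]=-G[H,\Pi]G$ therefore gives

$$|G(x,y)|\le\Lambda\max_{u\in\{z,z'\}}|G(x,u)G(u,y)|.\tag{S8}$$

Set $D=-\ln|G|$ and take $\delta=e^{-b}$. The following hold w.o.p.

- **(D1)** $D(x,y)\ge|x-y|/b^2-20b$, and $D$ is $2b$-Lipschitz in each argument. This follows from Lemma 2(a) and (S5).
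- **(D2)** Resampling one cell, or one $\xi_z$, changes $D$ by $O(b^2)$. This follows from (S7), applied in both directions.
- **(D3)** $D(x,y)=\bar D(|x-y|)+\tilde O(\sqrt N)$, with $\bar D$ deterministic.

To obtain (D3), truncate $D$ to $[-b,2bN]$ and reveal the cells one at a time. By (D2) the martingale increments are $O(b^2)$ w.o.p., and they are always polynomially bounded. Azuma's inequality applies after truncating them. The mean depends only on $|x-y|$, by translation invariance and Hermiticity.

Let $x^*$ maximize $D(x,\cdot)$. Suppose $z\ne x$ and $D(x,z)\ge D(x,x^*)-t$. Apply (S8) and (D1) to the midpoint of the arc from $z$ to $x^*$ that avoids $x$. Maximality forces this arc to have length $\tilde O(1+t)$.

Thus $x^*$ moves by $\tilde O(j)$ when $j$ cells are resampled or when $x$ moves by $j$ sites. Taking $z$ to be the mirror image of $x^*$ about $x$, (D3) gives

$$x^*=x+N/2+\tilde O(\sqrt N).\tag{S9}$$

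### Winding of the tunneling amplitude

**Lemma 4.** *Outside an event of probability at most $N^{-20}$, determined by $h(s)$, the following holds for all $x\ne y$. Add to $H(s,\varphi)-E$ any continuous Hermitian perturbation with the same periodicity in $\varphi$ and with entries $\tilde O(\eta^{3/4}e^{-c|u-w|^2})$.*

*Then the inverse has norm $O(N^{100})$, and its $(x,y)$ entry vanishes for no $\varphi$. As $\varphi$ runs from $0$ to $2\pi$, the phase of this entry advances by $2\pi d/N$, where $d$ is the displacement from $x$ to $y$ along one of the two arcs. The arc does not depend on the perturbation. If $|y-x^*|\ge R$, it is the arc avoiding $x^*$.*

*Proof.* Assume (D1), (D3), Lemma 2(b) and regularity with $\delta=N^{-100}$. Now $\Lambda=e^{C\ln^2N}$, so $\Lambda\eta^c$ is smaller than any power of $N$.

Let $G^z_\varphi$ be the Green function in the gauge where the whole twist sits on a cut at $z$. The twist is then concentrated at $z$. It moves the spectrum negligibly, so (S7) applies. We first treat the unperturbed matrix.

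*Case $|y-x^*|\ge R$.* Maximality and (D1) give

$$|G(x,x^*)G(x^*,y)|\le e^{20b-R/b^2}|G(x,y)|.$$

By (S7), $G^{x^*}_\varphi(x,y)$ equals $G(x,y)$ up to a negligible relative error. Returning to the gauge of Eq. (2) gives the stated phase.

*Case $|y-x^*|<R$.* Let $z,z'$ be the midpoints of the two arcs between $x$ and $y$. By (S8) we can name them so that $|G(x,z)G(z,y)|\ge|G(x,y)|/\Lambda$.

By (S9), both midpoints are at distance $N/4+\tilde O(\sqrt N)$ from $x$ and from $y$. So for $u\in\{x,y\}$ and $|w-z'|\le b^2$, (D1) and (D3) give

$$|G(u,z)G(z,w)|\le e^{-\sqrt N}|G(u,w)|.$$

Fix all variables except $\xi_z$. Call a value of $\xi_z$ admissible if the assumptions made so far hold. By (S7), these entries $G(u,w)$ change by a negligible relative amount under a twist at $z$, and also between admissible values of $\xi_z$.

Differentiate with respect to the twist at $z'$ and then pass to the gauge at $z$:

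$$\partial_\varphi G^{z'}_\varphi(x,y)=-e^{\pm i\varphi}\,(G^z_\varphi\,\mathcal J\,G^z_\varphi)(x,y).$$

Here $\mathcal J$ is the current through the cut at $z'$. Apart from negligible long bonds, it is independent of $\varphi$ and involves only the entries just discussed. Integrating gives

$$G^{z'}_\varphi(x,y)=G(x,y)+B(e^{\pm i\varphi}-1),$$

with an error that is negligible relative to $|G(x,y)|$. The coefficient obeys $|B|\le\Lambda|G(x,y)|$, and the same $B$ serves for all admissible $\xi_z$.

By (S6), $G(x,y)$ moves along a straight line as $\xi_z$ varies. For admissible values, $\delta\le|t|\le\delta^{-3}$ and $|\beta|\ge|G(x,y)|/\Lambda$. By (S7), $|G(x,y)|$ varies by at most a factor $\Lambda$ among them.

The part of a line within $\epsilon$ of a circle of radius $|B|$ has length $O(\epsilon+\sqrt{\epsilon|B|})$. Therefore, except for admissible values of total probability $\Lambda\eta^{1/4}$,

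$$\min_\varphi|G^{z'}_\varphi(x,y)|\ge\eta^{1/2}|G(x,y)|.\tag{S10}$$

The winding number is then that of the circle, $0$ or $\pm1$. These two values correspond to the two arcs. A union bound over $x,y$ gives the stated probability.

*The perturbation.* It is a sum of $N$ concentrated matrices, each multiplied by $\eta^{3/4}$. By (S7), $|G_\varphi|\le\Lambda|G|$ entrywise. The $j$th term of the Neumann series is therefore at most $\Lambda(\Lambda\eta^{3/4})^j|G|$ entrywise. The sum over $j\ge1$ is much smaller than the bound (S10), which holds in both cases. So it creates no zero and does not change the winding. ∎

## S4. Proof that the Chern number is a winding number

Let $\mathcal E$ be the event that, at all grid times,

- all spacings of $H$ exceed $\eta^{9/8}$, and
- neither $H$ nor any $h_x\oplus h_y$ with $|x-y|>R^2$ has three eigenvalues within $\eta^{1/4}$.

By (W), $\mathcal E$ fails with probability $O(\eta^c)$. For the second condition, use a mesh of size $\eta^{1/4}$ in time and energy. In this section we work on $\mathcal E$.

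Suppose the $k$th eigenvector has $\psi(x)\ne0$ throughout a step $[s,s+\eta]\times[0,2\pi]$. In the gauge $\psi(x)>0$, $\mathcal A_s$ is periodic in $\varphi$. The step then contributes $\mathcal P(s+\eta)-\mathcal P(s)$ to (S1), where $\mathcal P=\int\mathcal A_\varphi\,d\varphi/2\pi$. At a grid time, (S4) gives, up to a negligible error,

$$\mathcal P=\frac{X-y}{N}-\frac1{2\pi}\big[\arg\psi(y)\big]_{\varphi=0}^{2\pi}\qquad\text{if }|\psi(y)|\ge N^{-C}.\tag{S11}$$

*Ordinary steps.* Suppose level $k$ is farther than $N^2\eta$ from both neighbors at time $s$. Its projector changes by $\tilde O(N^{-2})$ during the step. Taking $x=y$ at the peak shows that the contribution is $\Delta X_k/N$.

*Close steps.* Otherwise level $k$ has exactly one neighbor within $N^2\eta$. Let $E$ be the grid energy just below the pair. By the Cauchy–Binet formula, there are sites $x,y$ on which the two eigenvectors have a $2\times2$ determinant of modulus at least $1/N$. For fixed $s,E,x,y$, bound (M) at energy $E+2iN^2\eta$ shows that this has probability $O(N^6\eta^2)$, conditionally on everything except $\xi_x,\xi_y$.

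Define $\tilde H=H-\zeta_x|x\rangle\langle x|-\zeta_y|y\rangle\langle y|$, where $\zeta=\xi-\tilde\xi$ and $\tilde\xi$ is an independent copy of $\xi$. At time $s$ it has the law of $H$ and is independent of $\xi_x,\xi_y$. So the probability that Lemma 4 fails for $\tilde H$ at some close step is at most

$$\tilde O\big(\eta^{-2}N^2\cdot N^6\eta^2\cdot N^{-20}\big)=o(1).$$

Otherwise Lemma 4 applies throughout the step to $\tilde G=(\tilde H(s',\varphi)-\lambda_k(s',\varphi))^{-1}$. The eigenvalue equation reads

$$\psi=-\zeta_x\psi(x)\,\tilde G|x\rangle-\zeta_y\psi(y)\,\tilde G|y\rangle.$$

It implies $|\psi(x)|+|\psi(y)|\ge N^{-101}$. Its $x$ component is

$$[1+\zeta_x\tilde G(x,x)]\,\psi(x)=-\zeta_y\tilde G(x,y)\,\psi(y),$$

and the $y$ component is analogous. Since $\tilde G(x,y)\ne0$, neither $\psi(x)$ nor $\psi(y)$ can vanish. Moreover, $\psi(x)/\psi(y)$ is a real multiple of $\tilde G(x,y)$.

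By (S11), $\mathcal P=(X-x)/N$ if the state is near $x$, and $\mathcal P=(X-y+d)/N$ if it is near $y$. The contribution is again $\Delta X_k/N$, now measured along the arc of Lemma 4.

Summing over steps gives Eq. (5) up to a negligible error. Both sides are integers, because $X_k(1)\equiv X_k(0)-1$ modulo $N$. So the identity is exact. With (S9) and Lemma 2, this proves Theorem 2. ∎

### Reduction to resonances

A *resonance* $r$ consists of a grid point $(s,E)$, sites $x_r,y_r$ with $|x_r-y_r|>R^2$, an $x_r$-level $\lambda$ and a $y_r$-level $\lambda'$ at time $s$, such that

$$E<\lambda(s)\le E+\eta,\qquad\lambda(s)<\lambda'(s),\qquad\lambda(s+\eta)>\lambda'(s+\eta).$$

The levels are continued as ordered eigenvalues of $h_{x_r}$ and $h_{y_r}$. This definition involves only the cells within $4\ell$ of the two *endpoints* $x_r,y_r$. The resonance *belongs to gap $k$* if $\mathcal N(s,E)=k-1$.

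Consider a close pair whose labels are more than $R^2$ apart. The matrix element of $H(s+\eta)-H(s)$ between the two states is negligible. On $\mathcal E$, first-order perturbation theory is accurate to $\tilde O(\eta^{7/4})$, both for $H$ and for the two local matrices. This error is much smaller than the spacing $\eta^{9/8}$.

The two states therefore change by only $\tilde O(\eta^{1/2})$. They exchange their order exactly when they form a resonance. In that case level $k$ jumps from $x_r$ to $y_r$, by a displacement $d_r\equiv y_r-x_r$ up to $O(1)$, and level $k+1$ makes the opposite jump.

In every other step $|\Delta X_k|\le2R^2$. The overlap of the new state with an old state $j\ne k$ is $\tilde O(\min\{1,\eta/|\lambda_j-\lambda_k|\})$, and it is negligible unless the two are nearby. Hence, up to a negligible term,

$$|\Delta X_k|\lesssim\sum_{j\ne k:\ |X_j-X_k|\le3R^2}\min\Big\{1,\frac{\eta}{|\lambda_j-\lambda_k|}\Big\}.$$

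By (W), applied to windows of size $\tilde O(1)$, the mean number of nearby pairs with spacing below $g\ge\eta$ is $\tilde O(Ng)$. So these displacements, summed over all levels and all $1/\eta$ steps, have mean $\tilde O(N)$.

In $Q_k$, the two jumps of each resonance in a lower gap cancel to within $\tilde O(\eta^{1/2})$. There are $\tilde O(N^2)$ resonances in all, by Lemma 7(a) below. So with probability tending to one,

$$Q_k=\sum_{r\in\text{gap }k}\frac{d_r}{N}+\tilde O(1).\tag{S12}$$

## S5. Conditioning on the level index

Fix grid points $(s_j,E_j)$ and integers $k_j$, for $j=1,\dots,q$. Let $\mathcal I$ be the indicator that $\mathcal N(s_j,E_j)=k_j$ for all $j$. Let $\mathbf Y$ be the vector of the local sums in (S3). W.o.p., and up to a negligible error,

$$\mathcal I=\int_{[-\pi,\pi]^q}\frac{d^qt}{(2\pi)^q}\,e^{i\mathbf t\cdot(\mathbf Y-\mathbf k)}.\tag{S13}$$

Along any arc, group the cells into blocks of length $9\ell$. Each term of $\mathbf Y$ involves at most two adjacent blocks. So along the arc, $e^{i\mathbf t\cdot\mathbf Y}$ is a product of identical kernels $T(B,B')$ of modulus one.

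As an operator on $L^2$ of the block distribution, $T$ has Hilbert–Schmidt norm 1. Its two largest singular values thus satisfy $\sigma_1\sigma_2\le1/2$. This product is submultiplicative, so

$$\sigma_2(T^n)\le2^{-n/2}.\tag{S14}$$

Hence $T^b$ has rank one up to a negligible error. Write $T^b=T\,T^{b-2}\,T$ and note that the rows and columns of $T$ have unit $L^2$ norm. It follows that the error can be taken negligible both pointwise and in trace norm:

$$T^b(B,B')=f_1(B)f_2(B')+\text{negligible}.\tag{S15}$$

**Lemma 5 (exchange).** *Let $|y-y'|>R$. Let $\Psi\lesssim1$ be a function of the noise that ignores the cells at distance between $4\ell$ and $R/2$ from $y$ or $y'$. Let $\Psi'$ be its value after the cells within $4\ell$ of $y$ and of $y'$ are exchanged. Then $\mathbb E[\Psi\mathcal I]-\mathbb E[\Psi'\mathcal I]$ is negligible.*

*Proof.* Around each of $y$ and $y'$, take a window of two blocks, flanked on each side by $b-1$ blocks. Integrate out the flanking blocks in (S13).

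By (S15), each window contributes $f_1(B_L)\,\Phi\,f_2(B_R)$. Here $B_L,B_R$ are the blocks just beyond the flanks, and $\Phi$ depends only on the contents of the window. The function $\Phi$ is the same for both windows. So the remaining weight is symmetric under their exchange. ∎

**Lemma 6.** *Suppose the $E_j$ lie in the strip and the $s_j$ are at least $\tau\ge1/N$ apart modulo 1. Put $M=N\tau^{q-1}$. Let $0\le F\lesssim1$ depend on the cells in a bounded number of arcs of length $\tilde O(1)$. Up to negligible terms,*

$$\mathbb E\mathcal I\lesssim M^{-q/2},\qquad\big|\mathbb E[F\mathcal I]-\mathbb EF\;\mathbb E\mathcal I\big|\lesssim M^{-(q+1)/2}\,\mathbb EF.$$

*Proof.* We first show that on any ring of length comparable to $N$,

$$|\mathbb Ee^{i\mathbf t\cdot\mathbf Y}|\le e^{-M|\mathbf t|^2/b^C}+\text{negligible}.\tag{S16}$$

Choose $j$ with $|t_j|$ largest. By Lemma 1, the diagonal of $\hat h(s_j)$ has an i.i.d. part $\xi$ of standard deviation $\sigma=c\tau^{q-1}$ that is independent of the other times.

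Integrate first over the $\xi_n$ at sites $20\ell$ apart. The integral factorizes, and the moduli $Z_n$ of the factors are independent. Also $\mathbb EZ_n^2=\mathbb E\cos(t_j\Delta Y_j)$, where $\Delta Y_j$ is the change caused by resampling $\xi_n$.

This perturbation has rank one. By (S3), $\Delta Y_j$ is $0$ or $\pm1$ up to a negligible error. It is nonzero exactly when $1/G(n,n)=\xi_n+\Theta$ changes sign.

Given the other entries at time $s_j$, the variable $\Theta$ is Gaussian. Its variance is of order one, by Lemma 1 with $q=1$. Its mean is bounded with probability at least $1/2$, by (AM). So the sign changes with probability at least $c\sigma$, and $\mathbb EZ_n^2\le1-c\sigma t_j^2$ up to a negligible term. Multiplying these bounds proves (S16).

The expectation in (S16) equals $\mathrm{Tr}\,T^{bn}$ for a ring of $bn$ blocks. By (S15), $\|T^{b(n+1)}\|\le|\mathrm{Tr}\,T^{bn}|$ up to a negligible term. So integrating over any free arc of length $cN$ produces a kernel bounded pointwise by the right side of (S16).

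Let $\mathbf Y'$ be $\mathbf Y$ with the cells used by $F$ resampled. Then $\mathbf Y-\mathbf Y'$ is $\tilde O(1)$ and depends only on cells near those arcs. The covariance of $F$ and $e^{i\mathbf t\cdot\mathbf Y}$ equals

$$\mathbb E\big[F\,e^{i\mathbf t\cdot\mathbf Y}\big(1-e^{i\mathbf t\cdot(\mathbf Y'-\mathbf Y)}\big)\big].$$

Integrating first over a free arc bounds this by $\tilde O(|\mathbf t|)\,e^{-M|\mathbf t|^2/b^C}\,\mathbb EF$. Integration over $\mathbf t$ gives both claims. ∎

## S6. Number and arrangement of the resonances

Let $\mathcal R$ be the set of resonances in gaps $k,\dots,k+J$, and fix a moment order $p$. Let $A_{uw}$ count the members of $\mathcal R$ with one endpoint within $2pR$ of $u$ and the other within $2pR$ of $w$.

A site $x$ is *active* at time $s$ if $h_x(s)$ has an eigenvalue in the strip. Two distinct members of $\mathcal R$ are *twins* if their endpoints agree to within $2pR$, in either order.

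**Lemma 7.**

*(a) W.o.p. each pair of sites has $\tilde O(1)$ resonances, and each time interval of length $1/N$ contains $\tilde O(1)$ members of $\mathcal R$. Hence $|\mathcal R|\lesssim N$ and $\|A\|_{\rm HS}\lesssim\sqrt N$.*

*(b) For each $K$ there is $c>0$ such that the following holds with probability at least $1-N^{-K}$. Every site is active during $\tilde O(1)$ intervals, each of length at most $N^{-2c}$, and $\|A\|\lesssim N^{1/2-c}$.*

*(c) The mean number of twins is $\tilde O(N^{1-1/40})$.*

*(d) For $E$ in the strip and $|x-y|>R^2$, the mean number of resonances with given $s,E,x,y$ is $\eta^2[\rho\Gamma/2+o(1)]$, uniformly. Here $\rho$ and $\Gamma$ are evaluated at $E_\nu$.*

*Proof.* (a) A step with a resonance between $x$ and $y$ contains a zero of the entire function $\det(h_x(s)\otimes1-1\otimes h_y(s))$. Its modulus is at most $e^{\tilde O(1)}$ for $|s|\le3$. By (W) and independence, it is at least $e^{-\tilde O(1)}$ at $s=0$. Jensen's formula allows only $\tilde O(1)$ zeros in $[0,1]$.

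Now consider a member of $\mathcal R$ during $[s_0,s_0+1/N]$. At time $s_0$, the local matrices at both endpoints have an eigenvalue within $\tilde O(1/N)$ of one of $\lambda_k,\dots,\lambda_{k+J}$. For a fixed energy interval of this length, each site qualifies with probability $\tilde O(1/N)$. These events are independent beyond distance $9\ell$. A Chernoff bound and a union over intervals leave $\tilde O(1)$ possible endpoints.

(b) Jensen's formula for $\det(h_x(s)-E)$, with $E$ at either edge of the strip, bounds the number of intervals.

An active interval longer than $\tau$ contains $q$ consecutive points of a mesh of size $\tau/(q+1)$. By Lemma 1 and (W), a site is active at all of them with probability $\tilde O\big((N^{-1/2}\tau^{1-q})^q\big)$. Take $\tau=N^{-1/(4q)}$ with $q$ large, and sum over sites and mesh points.

Split time into intervals of length $\tau$, and write $A=\sum_iA_i$ accordingly. By (a), $\|A_i\|\le\|A_i\|_{\rm HS}\lesssim\sqrt{N\tau}$. Each row is nonzero in only $\tilde O(1)$ of the $A_i$. Hence $|\langle f,Af\rangle|\lesssim\sqrt{N\tau}\,\|f\|^2$ for every vector $f$.

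(c) Fix $s,E,x,y$. Restrict $\hat h$ to the two windows of radius $3pR$ around $x$ and $y$, which are independent. A resonance requires each window to have an eigenvalue within $\tilde O(\eta)$ of $E$. This has probability $\tilde O(\eta^2)$.

A twin at time distance at least $N^{-1/10}$ modulo 1 requires more. Both windows must have an eigenvalue within $\tilde O(N^{-1/2})$ of the strip at a common point of a time mesh of size $N^{-1/2}$. By Lemma 1 with $q=2$ and (W), this costs a further factor

$$\tilde O\big(N^{1/2}(N^{-1/2+1/10})^2\big)=\tilde O(N^{-3/10}).$$

For closer times, suppose that neither window has a second eigenvalue within $N^{-1/40}$ of $E$, and that $|v-v'|\ge N^{-1/40}$. Over a time $N^{-1/10}$ the velocities then change by $\tilde O(N^{-3/40})$. The difference of the two levels is monotone, so on $\mathcal E$ there is no twin.

A second eigenvalue costs a factor $\tilde O(N^{-1/40})$, by (W) for nested intervals. A small relative velocity costs the same factor, because it forces $\lambda'-\lambda\le2\eta N^{-1/40}$.

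All these events are local. By Lemma 6 with $q=1$, belonging to a given gap costs another factor $\tilde O(N^{-1/2})$. Summing over the $\tilde O(\eta^{-2}N^{3/2})$ choices of $s,E,x,y$ proves (c).

(d) Levels with a local spacing below $\eta^{1/4}$ contribute $\tilde O(\eta^{9/4})$, by (W). For the others, the crossing condition is

$$0<\lambda'-\lambda<\eta(v-v')+\tilde O(\eta^{7/4}).$$

The $x$-levels and $y$-levels are independent. By Lemma 3, the mean is $\eta^2[\rho^2\langle(v-v')_+\rangle+o(1)]$. Finally, $\rho\langle(v-v')_+\rangle=\Gamma/2$. ∎

We always have $|\mathcal R|\le\eta^{-C}$, and w.o.p. $|\mathcal R|\lesssim N$. So the failure of $\mathcal E$, or of (b) with $K$ large, does not affect any fixed moment below.

## S7. Random walk during a pump cycle

Let $\mathrm{saw}(d)$ be the representative of $d/N$ modulo 1 in $(-\tfrac12,\tfrac12)$, with $\mathrm{saw}(N/2)=0$. Then

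$$\sum_d\mathrm{saw}(d)=0,\qquad\frac1N\sum_d\mathrm{saw}(d)^2\to\frac1{12}.$$

Define $S_k=\sum_{r\in\text{gap }k}\mathrm{saw}(y_r-x_r)$. In a tuple of resonances, call an endpoint *isolated* if it is farther than $R$ from all the other endpoints. By Lemma 5, the mean number of tuples with given endpoints and gaps changes negligibly when an isolated endpoint moves to another allowed isolated position.

### Nearly antipodal jumps

We first show that $Q_k-S_k=o(\sqrt N)$ in probability.

Let $z_r$ be the endpoint of $r$ with the smaller index, and compute $z_r^*$ at the grid point of $r$. Call $r$ *doubtful* if its other endpoint is within $R^2$ of $z_r^*$. If $r$ is not doubtful, it follows the arc avoiding $z_r^*$. This follows from Lemma 4 and the stability of $x^*$ shown in Sec. S3.

Write the displacement along this arc as $N[\mathrm{saw}(y_r-x_r)+\varepsilon_r]$, so that $|\varepsilon_r|\le1$. By (S9), $\varepsilon_r=0$ w.o.p. unless $|x_r-y_r|\ge N/2-\tilde O(\sqrt N)$. We call such resonances *antipodal*.

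We use the following counting rule. Confining an isolated endpoint to an arc of length $W\ge R^2$ multiplies a mean count by $\tilde O(W/N)$, provided the arc is positioned by another endpoint $z$ or by $z^*$.

To prove the rule, compare two positions $y,y'$ of the endpoint. Compute $z^*$ after resampling the cells within $R/2$ of $y$ and $y'$. This moves $z^*$ by much less than $R^2$, so we can use the resampled value after tripling $W$. Lemma 5 now moves the endpoint from $y$ to $y'$. Undo the resampling, enlarging $W$ once more, then sum over $y$ and average over $y'$.

By this rule, the mean number of doubtful resonances is $\tilde O(1)$, and that of antipodal resonances is $\tilde O(\sqrt N)$. In $\mathbb E(\sum_r\varepsilon_r)^2$ there are three kinds of antipodal pairs $(r,r')$.

1. *All four endpoints are isolated.* Evaluate $\varepsilon_r$ and $\varepsilon_{r'}$ after resampling the cells within $R/2$ of $x_r$ and $y_r$. By Lemma 5 the two orientations of $r$ then have equal weight. They have opposite $\varepsilon_r$, so they cancel. The resampling matters only if $r$ or $r'$ is doubtful, and such pairs contribute $\tilde O(N^2\cdot N^{-1}\cdot N^{-1/2})$.

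2. *Exactly two endpoints are isolated.* Since $A$ has integer entries, its row sums are at most $\|A\|^2\lesssim N^{1-2c}$. So $\tilde O(N^{2-2c})$ pairs have two nearby endpoints. Confining the other two to antipodal arcs leaves $\tilde O(N^{1-2c})$.

3. *No endpoint is isolated.* By Lemma 7(a), each $r$ has $\tilde O(1)$ such partners. These pairs contribute $\tilde O(\sqrt N)$.

Thus $\mathbb E(\sum_r\varepsilon_r)^2=o(N)$. With (S12), this proves the claim.

### Moments of the winding number

It remains to treat $S=\sum_{j=0}^J\gamma_jS_{k+j}$ for real $\gamma_j$. As in central limit theorems for quadratic forms [15], the controlling fact is that $\|A\|$ is much smaller than $\sqrt N$.

Expand $\mathbb ES^p$ over $p$-tuples of resonances. Fix their gaps, the set of isolated endpoints, and the positions of the remaining endpoints. Suppose $n$ endpoints are isolated. By Lemma 5, the mean count is constant over their allowed positions, so we only need to sum the product of sawtooth factors.

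Write each separation constraint as $1-\mathbf 1(\text{close})$ and expand. A term vanishes if some isolated endpoint occurs in no indicator, because $\sum_d\mathrm{saw}(d)=0$. In every other term, at most $n/2$ positions are free. The sum is therefore $\tilde O(N^{n/2})$, while the number of allowed positions is of order $N^n$. So each isolated endpoint gains a factor $\tilde O(N^{-1/2})$ relative to the unsigned count.

Group the endpoints into clusters by linking those within distance $R$. This defines a multigraph whose vertices are the clusters and whose edges are the $p$ resonances. It has no loops, since $R^2>2pR$. Its leaves are the isolated endpoints. The unsigned count is at most the sum over vertex positions of $\prod_{\rm edges}A_{uw}$.

We use the generalized Cauchy–Schwarz inequality. It states that a sum of a product of arrays, in which each index occurs in at least two arrays, is at most the product of their $\ell^2$ norms. Let $a(u)\le\|A\|$ be the $\ell^2$ norm of row $u$. Including the gains, a connected component with $m$ edges contributes as follows.

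- A single edge contributes $\tilde O(N^{-1}\sum_{u,w}A_{uw})=\tilde O(1)$.
- In a larger component, summing over a leaf gives $N^{-1/2}\sum_wA_{uw}\le N^{-1/2}a(u)^2\lesssim N^{-c}a(u)$. So a component with leaves contributes $\tilde O(N^{m/2-c})$.
- Suppose there are no leaves and some vertex has degree $g\ge3$. Fixing that vertex gives the bound $\|A\|_{\rm HS}^{m-g}\sum_ua(u)^g\lesssim N^{m/2-c}$.
- A cycle with $m\ge3$ contributes $\mathrm{Tr}A^m\le\|A\|^{m-2}\|A\|_{\rm HS}^2\lesssim N^{m/2-c}$.
- A double edge contributes $\|A\|_{\rm HS}^2\lesssim N$.

Only unions of double edges survive at order $N^{p/2}$. In particular, odd moments are $o(N^{p/2})$. By Lemma 7(c), we may take both members of each double edge to be the same resonance. For $p=2q$,

$$\mathbb ES^{2q}=(2q-1)!!\sum_{j_1,\dots,j_q}\gamma_{j_1}^2\cdots\gamma_{j_q}^2\,\mathcal M_{j_1\dots j_q}+o(N^q).\tag{S17}$$

Here $\mathcal M$ is the mean of $\sum\prod_{i=1}^q\mathrm{saw}(y_{r_i}-x_{r_i})^2$. The sum runs over $q$-tuples with $r_i$ in gap $k+j_i$ and all endpoints isolated.

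### The variance

Take $\tau=N^{-1/(2q^2)}$. By Lemma 7(a), tuples with two times closer than $\tau$ contribute $\tilde O(\tau N^q)$ to $\mathcal M$. We discard them.

Let $\mathcal I$ be the indicator that $\mathcal N(s_i,E_i)=k+j_i-1$ for all $i$. Let $\Sigma$ be the sum of $\mathbb E\mathcal I$ over the remaining times and over grid energies in the strip. Lemmas 6 and 7(d) give

$$\mathcal M=\Big(\frac{N^2}{12}\cdot\frac{\eta^2\rho\Gamma}{2}\Big)^q\,\Sigma\,[1+o(1)]+\tilde O\big(N^{q-1/2}\tau^{-(q^2-1)/2}\big).$$

The last term is $o(N^q)$.

To find $\Sigma$, repeat the calculation with single levels in place of resonances. At given times, count the choices of $E_i$, $x_i$ and an $x_i$-level in $(E_i,E_i+\eta]$ for which $\mathcal I=1$. Except with probability $O(\eta^c)$ there is exactly one choice, given by the levels $k+j_i$.

By Lemma 7(b), two of their labels are within $R$ of each other for only a vanishing fraction of the time tuples. Evaluating the remaining count with Lemmas 3 and 6 gives

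$$(\eta N\rho)^q\,\Sigma=\eta^{-q}[1+o(1)].$$

Therefore $\mathcal M=(N\Gamma/24)^q[1+o(1)]$, and (S17) becomes

$$\mathbb E\Big(\frac{S}{\sqrt N}\Big)^{2q}\longrightarrow(2q-1)!!\,\Big(\frac{\Gamma}{24}\sum_j\gamma_j^2\Big)^q.$$

These are the moments of a Gaussian. Since the $\gamma_j$ are arbitrary and $Q_k-S_k=o(\sqrt N)$ in probability, Theorem 1 follows. ∎

### The histogram of one sample

By Theorem 1, the limit of the sequence $C_{k+j}/\sqrt N$ is stationary, and only adjacent terms are dependent. So as $N\to\infty$, the average of $F(C_{k+j}/\sqrt N)$ over $1\le j\le J$ differs from $\mathbb EF\big(\sqrt{\Gamma(E_\nu)/12}\,Z\big)$ by $O(J^{-1/2})$ in mean absolute value.

Integrate over $\nu$ by bounded convergence, and then let $J\to\infty$. Since $d\nu=\rho(E)\,dE$, this proves Eq. (4). ∎
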